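\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\T}{\mathcal{T}_\eps}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pe}{\varphi_\eps}
\newcommand{\me}{\mu_\eps}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\tm}{\tilde\mu}
\newcommand{\Srev}{\Sigma_T^{\mathrm{rev}}}

\title{Two-phase Darcy laws as homogenized limits of Cahn--Hilliard--Stokes flow with pore-scale interfaces}
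\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the two-phase Darcy law from the Cahn--Hilliard--Stokes system in an $\eps$-periodic porous medium or thin porous layer. The thickness of the diffuse interface is a fixed, arbitrarily small fraction of the pore size. Hence the menisci lie inside the pores, and the free energy is nonconvex on the pore scale. The fluids may have different viscosities, and the wettability of the walls may vary periodically. For arbitrary data of bounded energy we show that saturation and capillary pressure stay between two curves, which are computed from the extremal solutions of a cell problem. Wherever these curves meet, Darcy's law holds with a symmetric positive definite permeability matrix. For data of asymptotically minimal energy we obtain the closed two-phase Darcy system in every admissible pore geometry, with an error estimate, as long as its solution is smooth and the capillary pressure avoids a closed null set. For the viscous Cahn--Hilliard equation we obtain, globally in time, a closed limit system with memory. The main difficulty is the strong two-scale convergence of the phase field. We prove it by comparison with lattice shifts, applied to monotone barriers, to energy minimizers, or to the phase field itself. The pressure is controlled by local Bogovskii operators.
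\end{abstract}

\noindent\textbf{Keywords:} Homogenization, two-phase flow, Darcy's law, capillary pressure, Cahn--Hilliard--Stokes system, two-scale convergence

\section{Introduction}

Two immiscible fluids share the pores of a solid in oil recovery, in the storage of carbon dioxide, in soils and in fuel cells. Such flows are computed from the two-phase Darcy law. Each fluid has its own pressure, the fluxes are linear in the pressure gradients with coefficients depending on the saturation, and the pressure difference is a function of the saturation \cite{Leverett}. For a single fluid, Darcy's law is a theorem of homogenization theory \cite{Tartar,Allaire89}. For two fluids, its derivation from a model that resolves the menisci inside the pores is a long-standing problem. We give such a derivation for the Cahn--Hilliard--Stokes system \cite{GPV}, with pores of size $\eps$ and interfaces of thickness $\delta\eps$, where $\delta>0$ is arbitrary and fixed.

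In this scaling the phase field $\pe$ oscillates with amplitude one in every pore, and the energy only bounds $\eps\nabla\pe$. However, $\pe$ enters the viscosity, the capillary force and the advective flux nonlinearly, so its strong two-scale convergence is needed. Our starting point is the work of Gahn and Revnic \cite{GR} on Stokes flow and advective transport in thin perforated layers. They make up for a missing gradient bound by estimating the difference between a solution and its shifts by lattice vectors, and conclude with a Kolmogorov--Simon argument. They control the pressure by solving divergence equations on small pieces of the domain. We use both ideas. For earlier forms of the shift argument see \cite{NJ,GNP}.

For the Cahn--Hilliard equation the shift estimate cannot be applied to $\pe$ directly. The double-well potential permits several equilibria at the same capillary pressure, and neighbouring pores may choose different ones. We overcome this in two ways. For arbitrary data we enclose $\pe$ between the iterates of a monotone scheme. Each iterate does satisfy a shift estimate, and their limits give the bounding curves of capillary hysteresis. For well-prepared data we compare energy minimizers with their shifts. This turns the stability of an equilibrium in one cell into a coercivity estimate on the whole domain, uniformly in $\eps$. Stability in one cell is not an assumption on the geometry: we prove it for almost every capillary pressure.

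The two-phase Darcy law, including the viscous coupling between the phases, was obtained formally by volume averaging and by asymptotic expansions \cite{Whitaker,Auriault}. Formal expansions of phase-field models with interfaces in the pores are given in \cite{DR,MK}, and these are the closest predecessors of our limit system. The rigorous results known to us concern other regimes. Ba\v{n}as and Mahato \cite{BM} homogenize the Cahn--Hilliard--Stokes system with an interface thickness independent of $\eps$, so that one interface covers many pores. The phase field is also macroscopic in \cite{LR}. Lakhmara and Mahato \cite{LM} obtain a two-scale system in a different $\eps$-dependent scaling. Compressible liquid-vapour models are treated in \cite{RW} and, for very small holes, in \cite{OW}. For sharp interfaces, we mention the work on the Buckley--Leverett equation in a thin channel \cite{MP}, and on capillary pressure laws for a model of fronts \cite{Schweizer}. To our knowledge, the theorems below are the first to derive both the capillary pressure law and the two Darcy fluxes from a pore-scale model with interfaces inside general periodic pores.

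Besides \cite{GR}, we borrow three classical devices. These are monotone iteration \cite{Amann}, the passage to the maximum of translated minimizers \cite{Moser,CdlL,CT}, and the relative energy method \cite{LT}.

The results have the following limits. The relative thickness $\delta$ and the mobility are fixed, so we do not treat the sharp interface limit. The macroscopic boundary conditions are periodic. For the non-viscous equation with arbitrary data, we do not identify the fluxes inside the hysteresis loop.

Section \ref{sec:main} contains the model, the main results and the geometry. Section \ref{sec:ts} collects the two-scale compactness results. In Section \ref{sec:flow} we prove a priori estimates and derive Darcy's law on every set where the phase field converges strongly. Section \ref{sec:phase} establishes this convergence and completes the proofs.

\subsection{Notations}

Let $d\in\{2,3\}$ and $1\le m\le d$, where $m$ is the number of macroscopic directions. We identify $\R^m$ with $\R^m\times\{0\}\subset\R^d$ and write $x'$ for the first $m$ components of $x\in\R^d$. We put $\Sigma=\R^m/\Z^m$ and $\Sigma_T=(0,T)\times\Sigma$.

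The fluid domain is $\Oe$ and its reference cell is $Y$, see Section \ref{sec:domain}. An integral sign without a domain denotes the \emph{mean value} over $\Oe$, and $\av{\cdot}$ is the mean value over $Y$. The norms $\|\cdot\|_q$ and $\|\cdot\|_{H^1}$ on $\Oe$, and the norms on $Y$, refer to these normalized measures. We set
\[
\|v\|_\eps^2=\int(\eps^2|\nabla v|^2+v^2),\qquad N_\eps(v)=\|v\|_\eps^2+\|v\|_4^4,\qquad D_lv=v(\cdot+\eps l)-v\quad(l\in\Z^m).
\]
The space of periodic functions in $H^1(Y)$ is $H^1_\#$, and $e(u)$ is the symmetric gradient. Constants $c,C>0$ do not depend on $\eps$.

\section{The microscopic model and main results}\label{sec:main}

\subsection{The microscopic problem}

We look for a velocity $u_\eps$, a pressure $p_\eps$, a phase field $\pe$ and a chemical potential $\me$ solving
\begin{equation}\label{eq:micro}
\begin{aligned}
-\eps^2\dv\big(2\eta(\pe)e(u_\eps)\big)+\nabla p_\eps&=f_0-\pe(\nabla\me-f_1),\qquad \dv u_\eps=0 &&\text{in }\Oe,\\
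\partial_t\pe+\dv J_\eps&=0,\qquad J_\eps=\pe u_\eps-M(\pe)(\nabla\me-f_1) &&\text{in }\Oe,\\
\tau\partial_t\pe-\eps^2\Delta\pe+W'(\pe)&=\me &&\text{in }\Oe,\\
u_\eps=0,\qquad J_\eps\cdot\nu&=0,\qquad \eps\partial_\nu\pe=h(x/\eps) &&\text{on }\partial\Oe,
\end{aligned}
\end{equation}
with $\pe(0)=\pe^0$. Here
\[
W(r)=\frac{(1-r^2)^2}{4\delta^2},
\]
and the pure fluids correspond to $\pe=\pm1$. The viscosity is $\eta$, the mobility is $M$, and $f_0\pm f_1$ are the forces on the two fluids. The periodic function $h$ describes wetting as in \cite{Cahn} and may change sign. The classical model has $\tau=0$, and $\tau>0$ gives the viscous Cahn--Hilliard equation \cite{NC}. Weak solutions and the assumptions \ref{A1}--\ref{A3} on the data are specified in Section \ref{sec:flow}. Two-scale convergence is expressed by the unfolding operator $\T$ of Section \ref{sec:ts}, and $\bar v=\av{\T v}$ denotes the cellwise mean of $v$.

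\subsection{The two-phase Darcy law}

The a priori estimates give, along a subsequence, the weak limits
\begin{equation}\label{eq:limits}
\bar\varphi_\eps\wto s,\qquad \T\me\wto\mu,\qquad \T p_\eps\wto p,\qquad \bar u_\eps'\wto q_0,\qquad \bar J_\eps'\wto q_1.
\end{equation}
They are functions on $\Sigma_T$, with $\mu\in L^2(0,T;H^1(\Sigma))$ and $p\in L^2(0,T;W^{1,4/3}(\Sigma))$. They satisfy
\begin{equation}\label{eq:cons}
\dv q_0=0,\qquad \partial_ts+\dv q_1=0\quad\text{in }\Sigma_T,\qquad s(0)=s^0.
\end{equation}
The precise topologies are given in Proposition \ref{prop:limits}.

To describe the fluxes, let $\Phi\in L^4(Y)$ be an arrangement of the phases in the cell, and let $G_0,G_1\in\R^m$. Let $(U,P,\pi)$ be the periodic solution of
\begin{equation}\label{eq:cellflow}
\begin{aligned}
-\dv_y\big(2\eta(\Phi)e_y(U)\big)+\nabla_yP&=-G_0-\Phi(G_1+\nabla_y\pi),\qquad\dv_yU=0&&\text{in }Y,\\
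\dv_y\big(\Phi U-M(\Phi)(G_1+\nabla_y\pi)\big)&=0&&\text{in }Y,\\
U=0,\qquad (G_1+\nabla_y\pi)\cdot\nu&=0&&\text{on }\Gamma .
\end{aligned}
\end{equation}
We define $K[\Phi]\in\R^{2m\times2m}$ by
\[
-K[\Phi](G_0,G_1)=\big(\av{U}',\ \av{\Phi U-M(\Phi)(G_1+\nabla_y\pi)}'\big).
\]
This matrix is symmetric and positive definite (Lemma \ref{lem:K}). Darcy's law is the relation
\begin{equation}\label{eq:darcy}
(q_0,q_1)=-K[\Phi]\,(\nabla p-f_0,\ \nabla\mu-f_1).
\end{equation}
To see its usual form, introduce the saturations $S_\pm=(1\pm s)/2$, the phase pressures $p_\pm=p\pm\mu$, the fluxes $q_\pm=(q_0\pm q_1)/2$ and the forces $f_\pm=f_0\pm f_1$. Then \eqref{eq:cons} and \eqref{eq:darcy} read
\[
\partial_tS_\pm+\dv q_\pm=0,\qquad q_i=-\sum_{j=\pm}K_{ij}(\nabla p_j-f_j),\qquad p_+-p_-=2\mu,
\]
and $(K_{ij})$ is again symmetric and positive definite. It remains to determine $\Phi$, and to relate the capillary pressure $2\mu$ to $s$.

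\subsection{The capillary pressure}

For $\mu\in\R$ the equilibria in the cell are the periodic solutions of
\begin{equation}\label{eq:cell}
-\Delta_y\Phi+W'(\Phi)=\mu\quad\text{in }Y,\qquad\partial_\nu\Phi=h\quad\text{on }\Gamma.
\end{equation}

\noindent\textbf{The case $\tau=0$ with arbitrary data.}
Problem \eqref{eq:cell} has a minimal solution $\Phi_-(\mu)$ and a maximal solution $\Phi_+(\mu)$. Their means $s_\pm(\mu)=\av{\Phi_\pm(\mu)}$ are strictly increasing in $\mu$ (Lemma \ref{lem:extremal}). We call $\mu$ \emph{reversible} if $\Phi_-(\mu)=\Phi_+(\mu)$.

\begin{theorem}\label{thm:general}
Let $\tau=0$, and consider weak solutions of \eqref{eq:micro} on an arbitrary interval $(0,T)$. Along a subsequence, \eqref{eq:limits} and \eqref{eq:cons} hold, and
\begin{equation}\label{eq:loop}
s_-(\mu)\le s\le s_+(\mu)\qquad\text{a.e. in }\Sigma_T.
\end{equation}
Let $\Srev$ be the set of all $(t,x)$ for which $\mu(t,x)$ is reversible. Then $\T\pe\to\Phi_+(\mu)$ strongly in $L^2(\Srev\times Y)$, and \eqref{eq:darcy} holds with $\Phi=\Phi_+(\mu)$ a.e.\ in $\Srev$.
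\end{theorem}

The bounds \eqref{eq:loop} cannot be improved. If $f_0=f_1=0$, then $\pe=\Phi_\pm(\mu)(x/\eps)$, with constant $\mu$ and $u_\eps=0$, are stationary solutions. Hence a law $s=S(\mu)$ holds for all data if and only if every $\mu$ is reversible. In that case the theorem yields the closed two-phase Darcy system for all times. Section \ref{sec:slit} gives such media for arbitrarily small $\delta$.

\medskip
\noindent\textbf{The case $\tau=0$ with well-prepared data.}
In a general medium we select an equilibrium by its energy. The solutions of \eqref{eq:cell} are the critical points in $H^1_\#$ of
\[
I_\mu(\Phi)=\big\langle\tfrac12|\nabla\Phi|^2+W(\Phi)-\mu\Phi\big\rangle-\frac1{|Y|}\int_\Gamma h\Phi\,dS.
\]
For small $\delta$ this is a diffuse version of the energy of capillary surfaces \cite{Modica}. Let $\mathcal S$ be the set of all $\mu$ for which $I_\mu$ has a unique minimizer $\Phi_*(\mu)$, and
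\[
\av{|\nabla v|^2+W''(\Phi_*(\mu))v^2}>0\qquad\text{for all }v\in H^1_\#\setminus\{0\}.
\]
We put $s_*(\mu)=\av{\Phi_*(\mu)}$.

\begin{theorem}\label{thm:prepared}
\begin{enumerate}[label=(\roman*)]
\item The set $\mathcal S$ is open and its complement has measure zero. On $\mathcal S$ the function $\Phi_*$ is smooth in $(\mu,y)$, and $s_*'>0$.
\item Let $\tau=0$. Let $(\tm,\tilde p)$ be a smooth solution on $[0,T]\times\Sigma$ of \eqref{eq:cons} and \eqref{eq:darcy}, with $s=s_*(\tm)$ and $\Phi=\Phi_*(\tm)$, such that $\tm$ takes values in $\mathcal S$. Let $(U,P,\pi)(t,x,y)$ be the corresponding solution of \eqref{eq:cellflow}, with $\av{P}=\av{\pi}=0$, and put
\[
\tp=\Phi_*(\tm(t,x'))(x/\eps),\qquad\tilde u=U(t,x',x/\eps),\qquad\mu^\sharp=\tm(t,x')+\eps\pi(t,x',x/\eps).
\]
Then, for small $\eps$, every weak solution of \eqref{eq:micro} satisfies
\[
\operatorname*{ess\,sup}_{(0,T)}N_\eps(\pe-\tp)+\int_0^T\big(\|u_\eps-\tilde u\|_\eps^2+\|\me-\mu^\sharp\|_{H^1}^2\big)dt\le C\big(N_\eps(\pe^0-\tp(0))+\eps\big).
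\]
\end{enumerate}
\end{theorem}

The right-hand side tends to zero exactly when the initial energy is asymptotically minimal for the given saturation, see Remark \ref{rem:prepared}. The limit system is parabolic for $\tm$ and elliptic for $\tilde p$. Since $K$ is positive definite and $s_*'>0$, the usual $H^k$ energy method provides smooth solutions locally in time for smooth $\tm(0)$ with values in $\mathcal S$.

\medskip
\noindent\textbf{The case $\tau>0$.}
Here the history of $\mu$ selects the arrangement of the phases, and no condition of stability or reversibility is needed. The result is a dynamic capillary pressure law with memory; compare \cite{HG}.

\begin{theorem}\label{thm:viscous}
Let $\tau>0$ be fixed and let $\T\pe^0\to\varphi^0$ in $L^2(\Sigma\times Y)$. Along a subsequence, \eqref{eq:limits} and \eqref{eq:cons} hold, and $\T\pe\to\varphi$ in $L^2(\Sigma_T\times Y)$. The limit is periodic in $y$ and is a weak solution of
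\[
\tau\partial_t\varphi-\Delta_y\varphi+W'(\varphi)=\mu(t,x)\ \text{ in }Y,\qquad\partial_\nu\varphi=h\ \text{ on }\Gamma,\qquad\varphi(0)=\varphi^0.
\]
Moreover, $s=\av\varphi$, and \eqref{eq:darcy} holds with $\Phi=\varphi(t,x,\cdot)$ a.e.\ in $\Sigma_T$.
\end{theorem}

\subsection{The microscopic domain}\label{sec:domain}

Let $\omega\subsetneq\R^d$ be open and connected, with smooth boundary, and invariant under translations by $\Z^m$. We assume that the cell and the double cells
\[
Y=\{y\in\omega:\ y'\in(0,1)^m\},\qquad Y_i=\operatorname{int}\big(\overline Y\cup(\overline Y+e_i)\big),\quad i=1,\dots,m,
\]
are bounded connected Lipschitz domains. The wall is $\Gamma=\partial\omega/\Z^m$. For $1/\eps\in\mathbb N$ we define
\[
\Oe=(\eps\omega)/\Z^m .
\]
For $m=d$ this is a perforated torus. For $m<d$ it is a thin layer or pipe, possibly perforated. The domain $\Omega_1$ is the cell with opposite faces identified, so $H^1(\Omega_1)=H^1_\#$.

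\section{Two-scale compactness and lattice shifts}\label{sec:ts}

Following \cite{CDG}, we define for functions on $\Oe$
\[
\T v(x,y)=v\big(\eps[x/\eps]+\eps y\big),\qquad(x,y)\in\Sigma\times Y,
\]
where $[\cdot]$ is the componentwise integer part. The operator $\T$ preserves $L^q$ norms, and $\nabla_y\T v=\T(\eps\nabla v)$. For bounded sequences, weak and strong convergence of $\T v_\eps$ in $L^2$ is weak and strong two-scale convergence \cite{Allaire92}. We measure the oscillation of $v$ on double cells by
\[
[v]_q=\|\T v-\bar v\|_{L^q(\Sigma\times Y)}+\sum_{i=1}^m\|\bar v(\cdot+\eps e_i)-\bar v\|_{L^q(\Sigma)}.
\]
The Poincar\'e inequality on $Y_i$, the triangle inequality and the discrete Poincar\'e inequality on $\Sigma$ give, for $1<q<\infty$,
\begin{equation}\label{eq:poincare}
[v]_q\le C\eps\|\nabla v\|_q,\qquad\|D_lv\|_q\le C|l|\,[v]_q,\qquad\Big\|v-\int v\Big\|_q\le C\eps^{-1}[v]_q.
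\end{equation}
If $a(x,y)$ is smooth and periodic with $\av{a(x,\cdot)}=0$, then the unfolding of $a(x',x/\eps)$ equals $a+O(\eps)$. Therefore
\begin{equation}\label{eq:osc}
\Big|\int a(x',x/\eps)\,v\Big|\le C\big([v]_q+\eps\|v\|_q\big).
\end{equation}

\begin{lemma}\label{lem:weak}
The following statements hold along subsequences.
\begin{enumerate}[label=(\roman*)]
\item If $\|v_\eps\|_q+\eps^{-1}[v_\eps]_q\le C$, then $\T v_\eps\to v$ in $L^q(\Sigma\times Y)$ with $v\in W^{1,q}(\Sigma)$.
\item If $\|v_\eps\|_{H^1}\le C$, then in addition $\T\nabla v_\eps\wto\nabla v+\nabla_yv_1$ with $v_1\in L^2(\Sigma;H^1_\#)$.
\item If $\|v_\eps\|_\eps\le C$, then $\T v_\eps\wto v$ in $L^2(\Sigma;H^1(Y))$ with $v\in L^2(\Sigma;H^1_\#)$.
\end{enumerate}
For time-dependent functions with these bounds in $L^2(0,T)$, the same is true with weak convergence in (i).
\end{lemma}

\begin{proof}
We recall the standard argument. In (i), the piecewise constant functions $\bar v_\eps$ have bounded difference quotients, so the Kolmogorov--Riesz theorem applies. On the face $y_i=0$ we have $\T v_\eps(x,y+e_i)=\T v_\eps(x+\eps e_i,y)$, which gives the periodicity in (iii). In (ii), the functions $(\T v_\eps-\bar v_\eps)/\eps$ have a weak limit $\hat v$ in $L^2(\Sigma;H^1(Y))$. By the same identity, the jump of $\hat v$ between the $i$-th pair of faces is $\partial_iv$. Thus $v_1=\hat v-\nabla v\cdot y$ is periodic.
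\end{proof}

The next statement is the compactness criterion used in \cite{GR,GNP}, in the form we need. It goes back to \cite{Simon}.

\begin{proposition}\label{prop:KS}
Let $\|v_\eps\|_\eps\le C$ and
\[
\lim_{r\to0}\ \limsup_{\eps\to0}\ \sup_{|\eps l|\le r}\|D_lv_\eps\|_2=0.
\]
Then $\T v_\eps$ is precompact in $L^2(\Sigma\times Y)$. If these assumptions hold with norms in $L^2(0,T)$, and $\partial_tv_\eps$ is bounded in $L^2(0,T;L^2(\Oe))$, then $\T v_\eps$ is precompact in $L^2(\Sigma_T\times Y)$.
\end{proposition}

\begin{proof}
Expand $\T v_\eps$ in the Neumann eigenfunctions of $Y$. The bound in $H^1(Y)$ makes the tails uniformly small, so it suffices to treat a single coefficient. For $\xi\in\R^m$ we have $\T v_\eps(x+\xi,y)-\T v_\eps(x,y)=\T D_lv_\eps(x,y)$. Here $l$ takes at most $2^m$ values as $x$ varies, and $|\eps l|\le|\xi|+\sqrt m\,\eps$. Hence the translations in $x$ are equicontinuous in $L^2$. Translations in time are controlled by $\partial_tv_\eps$. The Kolmogorov--Riesz theorem gives the claim.
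\end{proof}

\section{The flow problem}\label{sec:flow}

\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The functions $\eta$ and $M$ are smooth and Lipschitz continuous on $\R$, and bounded above and below by positive constants.
\item\label{A2} We have $h\in C^\infty(\Gamma)$ and $f_0,f_1\in C^\infty([0,T]\times\Sigma;\R^m)$.
\item\label{A3} We have $N_\eps(\pe^0)\le C$ and $\bar\varphi_\eps^0\wto s^0$ in $L^2(\Sigma)$.
\end{enumerate}

Fix a smooth periodic function $\theta$ with $\Delta\theta=b$ in $Y$ and $\partial_\nu\theta=h$ on $\Gamma$, where $b=|Y|^{-1}\int_\Gamma h\,dS$. The wall energy and the total energy are
\begin{align*}
\ell_\eps(v)&=\frac{\eps}{|\Oe|}\int_{\partial\Oe}h(x/\eps)v\,dS=\int\big(\nabla\theta(x/\eps)\cdot\eps\nabla v+bv\big),\\
E_\eps(v)&=\int\Big(\frac{\eps^2}2|\nabla v|^2+W(v)\Big)-\ell_\eps(v).
\end{align*}
Both are invariant under lattice shifts, and $cN_\eps-C\le E_\eps\le CN_\eps+C$. We abbreviate
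\[
X_\eps=\nabla\me-f_1,\qquad F_\eps=f_0-\pe X_\eps,\qquad a_\varphi(u,w)=\int2\eta(\varphi)\eps^2e(u):e(w).
\]

\begin{definition}
A weak solution of \eqref{eq:micro} consists of
\[
\pe\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)'),\quad \me\in L^2(0,T;H^1),\quad u_\eps\in L^2(0,T;H^1_0),\quad p_\eps\in L^2(0,T;L^2),
\]
with $\tau\partial_t\pe\in L^2(0,T;L^2)$, $\dv u_\eps=0$, $\int p_\eps=0$ and $\pe(0)=\pe^0$. For a.e.\ $t$, all $\zeta\in H^1(\Oe)$ and all $w\in H_0^1(\Oe)^d$ we require
\begin{align}
\frac d{dt}\int\pe\zeta&=\int J_\eps\cdot\nabla\zeta,\label{eq:w1}\\
\tau\int\partial_t\pe\,\zeta+E_\eps'(\pe)\zeta&=\int\me\zeta,\label{eq:w2}\\
a_{\pe}(u_\eps,w)-\int p_\eps\dv w&=\int F_\eps\cdot w,\label{eq:w3}
\end{align}
together with the energy inequality
\begin{equation}\label{eq:energy}
E_\eps(\pe(t))+\int_0^t\Big(a_{\pe}(u_\eps,u_\eps)+\int M(\pe)|X_\eps|^2+\tau\|\partial_t\pe\|_2^2\Big)\le E_\eps(\pe^0)+\int_0^t\!\int(f_0\cdot u_\eps+f_1\cdot J_\eps).
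\end{equation}
\end{definition}

For fixed $\eps$, weak solutions are constructed by the standard Galerkin method, as in \cite{Boyer}. Our results apply to any choice of them.

\subsection{A priori estimates for the microscopic solutions}

\begin{lemma}\label{lem:apriori}
We have $N_\eps(\pe(t))\le C$ for a.e.\ $t$. The function
\[
A_\eps(t)=1+\|u_\eps\|_\eps+\|\me\|_{H^1}
\]
is bounded in $L^2(0,T)$, and so is $\sqrt\tau\|\partial_t\pe\|_2$. Moreover, $\|J_\eps\|_{4/3}+\|F_\eps\|_{4/3}\le CA_\eps$.
\end{lemma}

\begin{proof}
Korn's inequality in $H^1_0$ and the Poincar\'e inequality in each cell give $\|w\|_\eps^2\le Ca_\varphi(w,w)$ for $w\in H^1_0$. The integrand on the right of \eqref{eq:energy} is at most $C(1+\|\pe\|_2)\|u_\eps\|_2+C\|X_\eps\|_2$. Young's and Gronwall's inequalities therefore bound all terms on the left. Taking $\zeta=1$ in \eqref{eq:w1} and \eqref{eq:w2} gives $\int\me=\int W'(\pe)-b$, which is bounded. Then \eqref{eq:poincare} controls $\|\me\|_2$. The last claim follows from the $L^4$ bound for $\pe$.
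\end{proof}

\begin{lemma}\label{lem:pressure}
For a.e.\ $t$ we have $\|p_\eps\|_{4/3}+\eps^{-1}[p_\eps]_{4/3}\le CA_\eps$.
\end{lemma}

\begin{proof}
Let $g\in L^4(Y_i)$ have mean zero. By Bogovskii's theorem \cite[Section III.3]{Galdi}, there is $B\in W_0^{1,4}(Y_i)^d$ with $\dv B=g$ and $\|B\|_{W^{1,4}}\le C\|g\|_{L^4}$. Use $B(x/\eps-k)$, extended by zero, in \eqref{eq:w3}. By duality, on the double cell $Z=\eps(k+Y_i)$,
\[
\inf_{a\in\R}\|p_\eps-a\|_{L^{4/3}(Z)}\le C\eps\big(\|\eps\nabla u_\eps\|_{L^{4/3}(Z)}+\|F_\eps\|_{L^{4/3}(Z)}\big).
\]
Summing over $k$ and $i$ bounds $[p_\eps]_{4/3}$. Now use \eqref{eq:poincare} and $\int p_\eps=0$.
\end{proof}

\subsection{Two-scale compactness for the microscopic solutions}

Let $\mathcal V=\{V\in(H^1_\#)^d:\ \dv V=0,\ V=0\text{ on }\Gamma\}$.

\begin{proposition}\label{prop:limits}
Along a subsequence, $\bar\varphi_\eps(t)\wto s(t)$ in $L^2(\Sigma)$ for every $t\in[0,T]$, and
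\[
\T\me\wto\mu,\qquad\T\nabla\me\wto\nabla\mu+\nabla_y\mu_1,\qquad\T u_\eps\wto u,\qquad\T(\eps\nabla u_\eps)\wto\nabla_yu
\]
in $L^2(\Sigma_T\times Y)$. Here $\mu\in L^2(0,T;H^1(\Sigma))$, $\mu_1\in L^2(\Sigma_T;H^1_\#)$ and $u\in L^2(\Sigma_T;\mathcal V)$. Further, $\T p_\eps\wto p$ and $\T J_\eps\wto J$ in $L^2(0,T;L^{4/3}(\Sigma\times Y))$, with $p\in L^2(0,T;W^{1,4/3}(\Sigma))$. The equations \eqref{eq:cons} hold with $q_0=\av u'$ and $q_1=\av J'$.
\end{proposition}

\begin{proof}
For smooth $\alpha$ on $\Sigma$, the functions $t\mapsto\int\pe\alpha(x')$ are bounded in $H^1(0,T)$ by \eqref{eq:w1}. They differ from $\int_\Sigma\bar\varphi_\eps\alpha$ by $O(\eps)$, so the Arzel\`a--Ascoli theorem gives the first claim. The other convergences follow from Lemmas \ref{lem:weak}, \ref{lem:apriori} and \ref{lem:pressure}. The conditions defining $\mathcal V$ pass to weak limits. Finally, we test \eqref{eq:w1} and $\dv u_\eps=0$ with functions of $(t,x')$ to obtain \eqref{eq:cons}.
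\end{proof}

\subsection{Derivation of Darcy's law}

The weak form of \eqref{eq:cellflow} is to find $(U,\pi)\in\mathcal V\times H^1_\#/\R$ such that, with $X=G_1+\nabla\pi$,
\begin{equation}\label{eq:cellweak}
\av{2\eta(\Phi)e(U):e(V)+(G_0+\Phi X)\cdot V}=0,\qquad\av{(\Phi U-M(\Phi)X)\cdot\nabla\beta}=0
\end{equation}
for all $V\in\mathcal V$ and $\beta\in H^1_\#$.

\begin{lemma}\label{lem:K}
For $\Phi\in L^4(Y)$, problem \eqref{eq:cellweak} has a unique solution. The matrix $K[\Phi]$ is symmetric and positive definite.
\end{lemma}

\begin{proof}
Subtract the second equation from the first. The coupling terms are bounded because $H^1(Y)\subset L^4(Y)$, and they are skew-symmetric. Hence the Lax--Milgram lemma applies. Let $(\hat U,\hat X)$ belong to other data $\hat G$. Using the second equation for $G$ and the first one for $\hat G$, we find
\[
K[\Phi]G\cdot\hat G=-\av{U\cdot\hat G_0+(\Phi U-M(\Phi)X)\cdot\hat X}=\av{2\eta(\Phi)e(U):e(\hat U)+M(\Phi)X\cdot\hat X}.
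\]
If this vanishes for $\hat G=G$, then $U=0$ and $X=0$. So $G_1\cdot y+\pi$ is constant on $\omega$, and periodicity gives $G_1=0$. It follows that $G_0\cdot\av V=0$ for all $V\in\mathcal V$. Take a periodic curve in $\omega$ joining a point $y$ to $y+e_i$, and mollify its tangent measure. This yields $V\in\mathcal V$ with $\av V=e_i/|Y|$. Therefore $G_0=0$.
\end{proof}

\begin{proposition}\label{prop:darcy}
Let $R\subset\Sigma_T$ be measurable. Suppose that $\T\pe\to\varphi$ in $L^2(R\times Y)$ along the subsequence of Proposition \ref{prop:limits}. Then \eqref{eq:darcy} holds with $\Phi=\varphi(t,x,\cdot)$ a.e.\ in $R$.
\end{proposition}

\begin{proof}
Pass to a further subsequence such that $\T(2\eta(\pe)\eps e(u_\eps))\wto\mathbb S$ in $L^2$ and $\T F_\eps\wto F$ in $L^{4/3}$. Let $\alpha\in C_c^\infty(\Sigma_T)$ and $V\in\mathcal V\subset L^4(Y)^d$. We test \eqref{eq:w3} with $\alpha(t,x')V(x/\eps)$, whose divergence is $\nabla\alpha\cdot V(x/\eps)$. We test \eqref{eq:w1} with $\eps\alpha(t,x')\beta(x/\eps)$, where $\beta$ is smooth and periodic. In the limit we obtain, a.e.\ in $\Sigma_T$,
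\[
\av{\mathbb S:e(V)}+\nabla p\cdot\av V=\av{F\cdot V},\qquad\av{J\cdot\nabla\beta}=0.
\]
Put $X=\nabla\mu-f_1+\nabla_y\mu_1$. On $R\times Y$ the strong convergence identifies the products:
\[
\mathbb S=2\eta(\varphi)e_y(u),\qquad F=f_0-\varphi X,\qquad J=\varphi u-M(\varphi)X.
\]
For a.e.\ $(t,x)\in R$ we have $\varphi(t,x,\cdot)\in L^4(Y)$, and hence $J(t,x,\cdot)\in L^2(Y)^d$. Using countable dense sets of test functions, we conclude that $(u,\mu_1)(t,x,\cdot)$ solves \eqref{eq:cellweak} with $G=(\nabla p-f_0,\nabla\mu-f_1)$.
\end{proof}

\section{The phase field problem}\label{sec:phase}

We now prove the strong convergence of $\pe$ in the three situations of Section \ref{sec:main}. Let $\Lambda=1+\delta^{-2}$, so that $W''+\Lambda\ge1$.

\subsection{The case $\tau=0$ with arbitrary data}

For $\mu,v\in L^2(\Oe)$, let $w=R_\eps(\mu,v)\in H^1(\Oe)$ be the solution of the strictly convex problem
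\begin{equation}\label{eq:resolvent}
E_\eps'(w)\zeta+\Lambda\int w\zeta=\int(\mu+\Lambda v)\zeta\qquad\text{for all }\zeta\in H^1(\Oe).
\end{equation}
The map $R_\eps$ commutes with lattice shifts. Testing with $w$, and with the difference of two solutions, we get
\begin{equation}\label{eq:Rbounds}
N_\eps(w)\le C(1+\|\mu\|_2^2+\|v\|_2^2),\qquad\|R_\eps(\mu,v)-R_\eps(\hat\mu,\hat v)\|_\eps\le\|\mu-\hat\mu\|_2+\Lambda\|v-\hat v\|_2.
\end{equation}
Testing with the positive part of the difference shows that $R_\eps$ is nondecreasing in both arguments. We call $w$ a \emph{subsolution} for $\mu$ if $E_\eps'(w)\zeta\le\int\mu\zeta$ for all $\zeta\ge0$. The same test then gives $w\le R_\eps(\mu,w)$. Supersolutions are defined by the reverse inequality.

Fix $L_0>0$ such that $\pm W'(\theta(y)\pm a)\ge a+|b|$ for all $a\ge L_0$ and all $y$. Let $z\ge0$ solve $z-\eps^2\Delta z=|\mu|$ in $\Oe$ with $\partial_\nu z=0$. We define the barriers
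\begin{equation}\label{eq:iteration}
w^0_\eps=\theta(x/\eps)+L_0+z,\qquad w_\eps^{k+1}=R_\eps(\mu,w^k_\eps).
\end{equation}

\begin{lemma}\label{lem:barrier}
Every subsolution $w$ for $\mu$ satisfies $w\le w^k_\eps$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Put $v=w-w_\eps^0$. For $\zeta\ge0$ we have
\[
\eps^2\int\nabla v\cdot\nabla\zeta\le\int\big(\mu-|\mu|-W'(w)+b+z\big)\zeta.
\]
On $\{v>0\}$ we have $W'(w)\ge L_0+z+v+|b|$. Choosing $\zeta=v_+$ gives $v_+=0$. By induction, $w\le R_\eps(\mu,w)\le R_\eps(\mu,w^k_\eps)=w_\eps^{k+1}$.
\end{proof}

For $\eps=1$ and constant $\mu$ we denote the iterates \eqref{eq:iteration} by $\Phi^k(\mu)$. In particular $\Phi^0(\mu)=\theta+L_0+|\mu|$.

\begin{lemma}\label{lem:extremal}
The sequence $\Phi^k(\mu)$ decreases to the maximal solution $\Phi_+(\mu)$ of \eqref{eq:cell}, and $|\Phi^k(\mu)|\le C+|\mu|$. There is also a minimal solution $\Phi_-(\mu)$. The functions $s_\pm$ are strictly increasing, $s_+$ is upper semicontinuous, and $s_-$ is lower semicontinuous.
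\end{lemma}

\begin{proof}
Since $\Phi^0$ is a supersolution, the sequence decreases. It stays above the subsolution $\theta-L_0-|\mu|$. By \eqref{eq:Rbounds} it converges in $H^1_\#$ to a solution $\Phi_+(\mu)$, and by Lemma \ref{lem:barrier} this limit lies above every subsolution.

For $\mu<\hat\mu$, the function $\Phi_+(\mu)$ is a subsolution for $\hat\mu$, but not a solution. Hence $s_+(\mu)<s_+(\hat\mu)$. Each $\av{\Phi^k(\mu)}$ is continuous in $\mu$, so the infimum $s_+$ is upper semicontinuous. The claims on $\Phi_-$ follow by changing the signs of $\Phi$, $\mu$ and $h$.
\end{proof}

The central step is the following statement at a fixed time.

\begin{proposition}\label{prop:squeeze}
Let $\|\me\|_{H^1}\le C$ and $\T\me\to\mu_*$ in $L^2(\Sigma\times Y)$. Let $\pe\in H^1(\Oe)$ satisfy $E_\eps'(\pe)\zeta=\int\me\zeta$ for all $\zeta$. Then
\[
\big(\T\pe-\Phi_+(\mu_*)\big)_+\to0\quad\text{and}\quad\big(\Phi_-(\mu_*)-\T\pe\big)_+\to0\qquad\text{in }L^2(\Sigma\times Y).
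\]
\end{proposition}

\begin{proof}
Let $w^k_\eps$ be the barriers for $\me$. By \eqref{eq:poincare} we have $\|D_l\me\|_2\le C|\eps l|$. The equation for $z$ gives $\|D_lw_\eps^0\|_2\le\|D_l\me\|_2$. Since $R_\eps$ commutes with shifts, \eqref{eq:Rbounds} gives
\[
\|D_lw_\eps^{k+1}\|_2\le\|D_l\me\|_2+\Lambda\|D_lw^k_\eps\|_2.
\]
Thus, for each $k$, we have $\|D_lw_\eps^k\|_2\le C_k|\eps l|$ and $\|w_\eps^k\|_\eps\le C_k$. By Proposition \ref{prop:KS}, the sequence $\T w^k_\eps$ is precompact in $L^2(\Sigma\times Y)$.

We identify its limit by induction, using test functions $\alpha(x')\beta(x/\eps)$ and Lemma \ref{lem:weak}(iii). The limit of $\T z$ is the periodic Neumann solution of $z-\Delta_yz=|\mu_*|$, that is, $|\mu_*|$. Hence $\T w^0_\eps\to\Phi^0(\mu_*)$. Suppose that $\T w_\eps^k\to\Phi^k(\mu_*)$. The functions $w_\eps^{k+1}$ are bounded in $L^4$, so $W'(\T w^{k+1}_\eps)$ converges in $L^1$ along every subsequence on which $\T w_\eps^{k+1}$ converges in $L^2$. Any limit therefore solves, for a.e.\ $x$, problem \eqref{eq:resolvent} with $\eps=1$ and data $\mu_*(x)$, $\Phi^k(\mu_*(x))$. By uniqueness, $\T w_\eps^{k+1}\to\Phi^{k+1}(\mu_*)$.

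Now Lemma \ref{lem:barrier} gives
\[
\limsup_{\eps\to0}\big\|\big(\T\pe-\Phi_+(\mu_*)\big)_+\big\|_{L^2}\le\|\Phi^k(\mu_*)-\Phi_+(\mu_*)\|_{L^2}.
\]
The right-hand side tends to zero as $k\to\infty$ by dominated convergence. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We work along the subsequence of Proposition \ref{prop:limits}. The potentials $\me$ need not be compact in time, so we use the following observation. Call a subsequence \emph{admissible at $t$} if along it $\|\me(t)\|_{H^1}$ is bounded and $\T\me(t)$ converges in $L^2$. Let $d_\eps:(0,T)\to[0,1]$ be measurable, and assume that for a.e.\ $t$ we have $d_\eps(t)\to0$ along every subsequence admissible at $t$. Then
\begin{equation}\label{eq:principle}
\int_0^Td_\eps\,dt\to0.
\end{equation}
Indeed, by Lemma \ref{lem:weak}(i), we have $d_\eps1_{\{A_\eps\le L\}}\to0$ a.e.\ for every $L$. The set $\{A_\eps>L\}$ has measure at most $C/L^2$.

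By Lemma \ref{lem:extremal}, the set $\mathcal I(\sigma)=\{\mu\in\R:\ s_-(\mu)\le\sigma\le s_+(\mu)\}$ is closed and convex for each $\sigma\in\R$. Let $\mu_*$ be the limit along a subsequence admissible at $t$. Since $\bar\varphi_\eps(t)\wto s(t)$, Proposition \ref{prop:squeeze} shows that
\begin{equation}\label{eq:mustar}
\mu_*(x)\in\mathcal I(s(t,x))\qquad\text{for a.e. }x.
\end{equation}
By Fatou's lemma, admissible subsequences exist for a.e.\ $t$, so $\mathcal I(s)$ is nonempty a.e. We apply \eqref{eq:principle} to
\[
d_\eps(t)=\int_\Sigma\min\big\{1,\operatorname{dist}(\bar\mu_\eps,\mathcal I(s))\big\}\,dx.
\]
It follows that $\operatorname{dist}(\bar\mu_\eps,\mathcal I(s))\to0$ in measure on $\Sigma_T$. On the set where $\mathcal I(s)$ meets $[-L,L]$, this distance is bounded in $L^2$, and hence tends to zero in $L^1$. It is a convex function of $\bar\mu_\eps$, so the weak limit satisfies $\mu\in\mathcal I(s)$ on that set. Letting $L\to\infty$ proves \eqref{eq:loop}.

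On $\Srev$ we have $s=s_-(\mu)=s_+(\mu)$, and strict monotonicity gives $\mathcal I(s)=\{\mu\}$. So \eqref{eq:mustar} forces $\mu_*=\mu(t,\cdot)$ on the section of $\Srev$ at time $t$. On this section the two bounds in Proposition \ref{prop:squeeze} coincide. We apply \eqref{eq:principle} to
\[
d_\eps(t)=\int_\Sigma1_{\Srev}\big\langle\min\{1,|\T\pe-\Phi_+(\mu)|\}\big\rangle\,dx .
\]
Together with the $L^4$ bound, this gives $\T\pe\to\Phi_+(\mu)$ in $L^2(\Srev\times Y)$. Proposition \ref{prop:darcy} completes the proof.
\end{proof}

\subsection{The case $\tau=0$ with well-prepared data}

\begin{proof}[Proof of Theorem \ref{thm:prepared}(i)]
The function $g(\mu)=\min I_\mu$ is finite and concave. Hence, for a.e.\ $\mu$,
\begin{equation}\label{eq:alexandrov}
g(\mu+r)=g(\mu)+rg'(\mu)+O(r^2)\qquad\text{as }r\to0.
\end{equation}
Fix such a $\mu$. Every minimizer $\Phi$ satisfies $g(\mu+r)\le g(\mu)-r\av\Phi$ for all $r$, so $\av\Phi=-g'(\mu)$. For two minimizers we have
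\[
I_\mu(\max\{\Phi,\hat\Phi\})+I_\mu(\min\{\Phi,\hat\Phi\})=I_\mu(\Phi)+I_\mu(\hat\Phi).
\]
Their maximum and minimum are thus minimizers with the same mean, and $\Phi=\hat\Phi$.

The second variation at $\Phi$ is nonnegative. Suppose it vanishes at some $v\ne0$. Then it also vanishes at $|v|$, and for $a\in(0,1)$
\[
g(\mu+r)\le I_{\mu+r}(\Phi+a|v|)\le g(\mu)+rg'(\mu)-ra\av{|v|}+Ca^3.
\]
Let $r>0$ and let $a$ be a small multiple of $\sqrt r$. The last two terms then add up to at most $-cr^{3/2}$, contradicting \eqref{eq:alexandrov}. So $\mu\in\mathcal S$.

Now let $\mu\in\mathcal S$. The implicit function theorem in $H^1_\#$ gives a locally unique smooth branch of solutions of \eqref{eq:cell} through $\Phi_*(\mu)$, with positive second variation. It is smooth in $(\mu,y)$ by elliptic regularity. If $\mu_k\to\mu$, minimizers of $I_{\mu_k}$ form a minimizing sequence for $I_\mu$. They converge weakly to $\Phi_*(\mu)$, and strongly because the energies converge. So they eventually lie on the branch, and $\mathcal S$ is open. Finally, $v=\partial_\mu\Phi_*$ solves
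\begin{equation}\label{eq:lin}
-\Delta v+W''(\Phi_*)v=1,\qquad\partial_\nu v=0.
\end{equation}
Hence $s_*'=\av v=\av{|\nabla v|^2+W''(\Phi_*)v^2}>0$.
\end{proof}

For a bounded function $a$ we define the relative energy
\[
Q_\eps(a;v)=\int\Big(\frac{\eps^2}2|\nabla v|^2+W(a+v)-W(a)-W'(a)v\Big).
\]
The absolute value of its integrand is at most $C(\eps^2|\nabla v|^2+v^2+v^4)$. Although $W$ is not convex, $Q_\eps$ is coercive at $\tp$.

\begin{proposition}\label{prop:coercive}
Let $\tp$ be as in Theorem \ref{thm:prepared}. For small $\eps$, all $t\in[0,T]$ and all $v\in H^1(\Oe)$,
\[
Q_\eps(\tp(t);v)\ge cN_\eps(v).
\]
\end{proposition}

\begin{proof}
Let $\mathcal K\subset\mathcal S$ be the range of $\tm$, which is compact.

\emph{Step 1: one cell.} We claim that there is $c_0>0$ with
\begin{equation}\label{eq:cellcoercive}
Q_1(\Phi_*(\mu);v)=I_\mu(\Phi_*(\mu)+v)-I_\mu(\Phi_*(\mu))\ge c_0N_1(v)\qquad(\mu\in\mathcal K,\ v\in H^1_\#).
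\end{equation}
For small $v$ this follows from the positivity of the second variation. For large $v$ it follows from $Q_1\ge cN_1-C$. If it failed in the remaining range, there would be $\mu_k\to\mu$ and $v_k$ bounded away from zero with $Q_1(\Phi_*(\mu_k);v_k)\to0$. Then $\Phi_*(\mu_k)+v_k$ would be a minimizing sequence for $I_\mu$. As above, it would converge strongly to $\Phi_*(\mu)$, a contradiction. We may assume $c_0<\min\{1/2,1/(4\delta^2)\}$.

\emph{Step 2: the whole domain, constant $\mu\in\mathcal K$.} The functional
\[
\mathcal F(v)=Q_\eps\big(\Phi_*(\mu)(\cdot/\eps);v\big)-c_0N_\eps(v)
\]
is coercive and weakly lower semicontinuous on $H^1(\Oe)$, so it has a minimizer $v$. All lattice shifts of $v$ are minimizers too. Since
\[
\mathcal F(\max\{v,\hat v\})+\mathcal F(\min\{v,\hat v\})=\mathcal F(v)+\mathcal F(\hat v),
\]
the maximum of two minimizers is a minimizer. The maximum of the finitely many shifts of $v$ is therefore an $\eps$-periodic minimizer. By \eqref{eq:cellcoercive}, $\mathcal F\ge0$ on periodic functions. Hence $\mathcal F\ge0$ on all of $H^1(\Oe)$.

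\emph{Step 3: slowly varying $\mu$.} Fix a small $r>0$, and let $\eps\ll r$. Divide $\Sigma$ into boxes made of whole cells, with side lengths between $r$ and $3r$. Let $B\subset\Oe$ be the union of the cells adjacent to the faces of the boxes. Averaging over the lattice shifts of the partition, we can arrange that
\[
N_\eps(v;B)\le C\frac\eps rN_\eps(v),
\]
where $N_\eps(v;B)$ is the contribution of $B$ to $N_\eps(v)$. Let $\chi_j(x')$ be a cut-off function supported in the $j$-th box, equal to one there outside $B$, with $|\nabla\chi_j|\le C/\eps$. Then
\[
Q_\eps(\tp;v)\ge\sum_jQ_\eps(\tp;\chi_jv)-CN_\eps(v;B).
\]
Freezing $\tm$ at a point of the $j$-th box changes the $j$-th term by at most $CrN_\eps(\chi_jv)$. Step 2 now gives
\[
Q_\eps(\tp;v)\ge(c_0-Cr)\big(N_\eps(v)-N_\eps(v;B)\big)-CN_\eps(v;B).
\]
Choose first $r$ and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prepared}(ii)]
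By elliptic regularity, $U$, $P$ and $\pi$ are smooth in $(t,x,y)$. We drop the index $\eps$ from the microscopic solution and put
\[
\tilde X=(\nabla\tm-f_1+\nabla_y\pi)(t,x',x/\eps),\qquad\tilde J=\tp\tilde u-M(\tp)\tilde X,
\]
\[
v=\varphi-\tp,\qquad w=u-\tilde u,\qquad Z=X-\tilde X.
\]
Then $\nabla\mu^\sharp-f_1=\tilde X+O(\eps)$ uniformly. We write $\approx$ for equality up to an error bounded by $C\eps A_\eps(t)$. By Lemma \ref{lem:apriori}, such errors have time integral $O(\eps)$.

\emph{Step 1: equations for the approximation.} We integrate by parts and use \eqref{eq:cell} and \eqref{eq:lin}. Derivatives with respect to the slow variable carry a factor $\eps$, so
\begin{align}
E_\eps'(\tp)\zeta&=\int\tm\zeta+O(\eps\|\zeta\|_\eps),\label{eq:r1}\\
\int\big(\eps^2\nabla\partial_t\tp\cdot\nabla\zeta+W''(\tp)\partial_t\tp\,\zeta\big)&=\int\partial_t\tm\,\zeta+O(\eps\|\zeta\|_\eps).\label{eq:r2}
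\end{align}
By \eqref{eq:cellflow}, the fields $\tilde J$ and $\tilde u$ have no normal component on $\partial\Oe$, and their divergences with respect to $y$ vanish. By \eqref{eq:cons}, the functions $\partial_t\tp+\dv\tilde J$ and $\dv\tilde u$ therefore have the form $a(t,x',x/\eps)$ with $a$ smooth and $\av a=0$. From \eqref{eq:osc} and Lemma \ref{lem:pressure} we obtain
\begin{equation}\label{eq:r3}
\int(\mu-\tm)\partial_t\tp\approx\int(\mu-\mu^\sharp)\partial_t\tp\approx\int\tilde J\cdot Z,\qquad\int p\dv\tilde u\approx0,\qquad\int\tilde p\dv\tilde u\approx0.
\end{equation}
Next we test \eqref{eq:w3} with $\tilde u$, and the first equation of \eqref{eq:cellflow} with $w$. Since $\dv w=-\dv\tilde u$ is bounded, the terms containing $\eps P$ are $\approx0$. Using \eqref{eq:r3} for the other pressure terms, we get
\begin{equation}\label{eq:r4}
\int f_0\cdot\tilde u\approx a_\varphi(u,\tilde u)+\int\varphi X\cdot\tilde u,\qquad\int f_0\cdot w\approx a_{\tp}(\tilde u,w)+\int\tp\tilde X\cdot w.
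\end{equation}

\emph{Step 2: the relative energy inequality.} Let
\[
\mathcal H=E_\eps(\varphi)-E_\eps(\tp)-\int\mu^\sharp v.
\]
By \eqref{eq:r1} and the bound on $N_\eps(v)$,
\begin{equation}\label{eq:HQ}
\mathcal H=Q_\eps(\tp;v)+O(\eps).
\end{equation}
We combine \eqref{eq:energy}, equation \eqref{eq:w1} tested with $\mu^\sharp$, and \eqref{eq:r1} with $\zeta=\partial_t\tp$. For a.e.\ $t$ this gives $\mathcal H(t)\le\mathcal H(0)+\int_0^t\mathcal R+C\eps$, where
\[
\mathcal R=-a_\varphi(u,u)-\int M(\varphi)|X|^2+\int f_0\cdot u-\int J\cdot\tilde X-\int v\,\partial_t\tm.
\]
For the last term we use \eqref{eq:r2} with $\zeta=v$, and then \eqref{eq:w2} and \eqref{eq:r1} with $\zeta=\partial_t\tp$:
\[
\int v\,\partial_t\tm\approx\int(\mu-\tm)\partial_t\tp-\int\big(W'(\varphi)-W'(\tp)-W''(\tp)v\big)\partial_t\tp.
\]
The first integral on the right is $\approx\int\tilde J\cdot Z$ by \eqref{eq:r3}. The second is bounded by $C\int(v^2+|v|^3)\le CN_\eps(v)$.

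We insert this and the sum of the two relations \eqref{eq:r4} into $\mathcal R$. The viscous, diffusive and advective terms combine as follows:
\begin{align*}
-a_\varphi(u,u)+a_\varphi(u,\tilde u)+a_{\tp}(\tilde u,w)&=-a_\varphi(w,w)-(a_\varphi-a_{\tp})(\tilde u,w),\\
-M(\varphi)|X|^2+M(\varphi)X\cdot\tilde X+M(\tp)\tilde X\cdot Z&=-M(\varphi)|Z|^2-(M(\varphi)-M(\tp))\tilde X\cdot Z,\\
\varphi X\cdot\tilde u+\tp\tilde X\cdot w-\varphi u\cdot\tilde X-\tp\tilde u\cdot Z&=v\,(Z\cdot\tilde u-w\cdot\tilde X).
\end{align*}
The functions $\tilde u$, $\eps\nabla\tilde u$ and $\tilde X$ are uniformly bounded, and $\eta$ and $M$ are Lipschitz. Young's inequality yields
\[
\mathcal R\le-c\big(\|w\|_\eps^2+\|Z\|_2^2\big)+CN_\eps(v)+C\eps A_\eps.
\]

\emph{Step 3: conclusion.} By \eqref{eq:HQ} and Proposition \ref{prop:coercive},
\[
N_\eps(v(t))+\int_0^t\big(\|w\|_\eps^2+\|Z\|_2^2\big)\le C\Big(N_\eps(v(0))+\eps+\int_0^tN_\eps(v)\Big),
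\]
and Gronwall's inequality applies. Finally, $\nabla(\mu-\mu^\sharp)=Z+O(\eps)$. Taking $\zeta=1$ in \eqref{eq:w2} and \eqref{eq:r1} gives $|\int(\mu-\mu^\sharp)|\le CN_\eps(v)^{1/2}+C\eps$. So \eqref{eq:poincare} provides the estimate for $\mu-\mu^\sharp$.
\end{proof}

\begin{remark}\label{rem:prepared}
Let $s^0=s_*(\tm(0))$. Then $\int\mu^\sharp(0)v(0)\to0$ by \ref{A3}, and \eqref{eq:HQ} gives
\[
E_\eps(\pe^0)-E_\eps(\tp(0))=Q_\eps(\tp(0);v(0))+o(1).
\]
By Proposition \ref{prop:coercive}, $\tp(0)$ has asymptotically the least energy among all data with saturation $s^0$. Moreover, $N_\eps(v(0))\to0$ if and only if the energy difference tends to zero.
\end{remark}

\subsection{The case $\tau>0$}

In this case the shift estimate of \cite{GR} applies to the phase field itself.

\begin{proof}[Proof of Theorem \ref{thm:viscous}]
We subtract \eqref{eq:w2} from its lattice shift and test with $D_l\pe$. The wall terms cancel, and $W''\ge-\Lambda$ gives
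\[
\frac\tau2\frac d{dt}\|D_l\pe\|_2^2\le\Lambda\|D_l\pe\|_2^2+\|D_l\me\|_2\|D_l\pe\|_2.
\]
By Gronwall's inequality, \eqref{eq:poincare} and Lemma \ref{lem:apriori},
\[
\sup_{[0,T]}\|D_l\pe\|_2\le C\big(\|D_l\pe^0\|_2+|\eps l|\big).
\]
For the initial data we have
\[
\|D_l\pe^0\|_2\le2\|\T\pe^0-\varphi^0\|_{L^2}+\|\varphi^0(\cdot+\eps l,\cdot)-\varphi^0\|_{L^2}.
\]
As $\partial_t\pe$ is bounded in $L^2$, Proposition \ref{prop:KS} gives $\T\pe\to\varphi$ in $L^2(\Sigma_T\times Y)$ along a subsequence. The $L^4$ bound implies $W'(\T\pe)\to W'(\varphi)$ in $L^1$. Testing \eqref{eq:w2} with $\alpha(t,x')\beta(x/\eps)$ yields the equation for $\varphi$. The initial condition follows from the weak convergence of $\T\pe$ in $H^1(0,T;L^2)$. Darcy's law is Proposition \ref{prop:darcy} with $R=\Sigma_T$.
\end{proof}

\subsection{The case of a slit with opposite wetting}\label{sec:slit}

We finally show that a medium can be reversible for all $\mu$ even when the interfaces are thin. Let $m=d-1$ and $\omega=\R^{d-1}\times(0,1)$. Let $h=H$ on the upper wall and $h=-H$ on the lower wall. Films between such competing walls were studied in \cite{PE}.

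\begin{proposition}
There is an absolute constant $C_0$ such that, for $\delta\le1$ and $H\ge C_0/\delta$, every $\mu\in\R$ is reversible.
\end{proposition}

\begin{proof}
Horizontal translates of solutions are solutions, so the extremal solutions $\Phi_\pm$ depend only on $y_d$. In this proof, primes denote derivatives. With $V(r)=W(r)-\mu r$, it suffices to prove uniqueness for
\[
\Phi''=V'(\Phi)\ \text{ in }(0,1),\qquad\Phi'(0)=\Phi'(1)=H.
\]
The first integral is $(\Phi')^2=H^2+2(V(\Phi)-\lambda)$, where $\lambda=V(\Phi(0))=V(\Phi(1))$.

We claim that $\lambda$ exceeds every critical value of $V$. Suppose that $\lambda\le V(r_0)$ with $V'(r_0)=0$. Either $r_0$ is the only critical point and $\lambda=\min V$, or $\delta^2|\mu|\le1$ and $|r_0|\le2$. In both cases $\lambda-\min V\le C_1\delta^{-2}$, and $\{V\le\lambda\}$ has diameter at most $C_1$, with an absolute constant $C_1$. For large $C_0$ it follows that $\Phi'\ge H/2$. Then $\Phi(1)-\Phi(0)\ge H/2>C_1$, a contradiction.

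Thus $V=\lambda$ at exactly two points $r_-<r_+$, with $V'<0$ on $(-\infty,r_-]$ and $V'>0$ on $[r_+,\infty)$. If $\Phi(0)=r_+$, then $V(\Phi)$ would increase strictly, which is impossible. So $\Phi(0)=r_-$. If $\Phi'$ had a first zero, $\Phi$ would be symmetric about it and would decrease from there on, contradicting $\Phi'(1)=H$. Hence $\Phi'>0$ and $\Phi(1)=r_+$, which gives
\[
1=\int_{r_-(\lambda)}^{r_+(\lambda)}\frac{dr}{\sqrt{H^2+2(V(r)-\lambda)}}.
\]
Both the interval and the integrand increase strictly with $\lambda$. Therefore $\lambda$ is unique, and it determines $\Phi(0)$ and hence $\Phi$.
\end{proof}

For these layers we have $\Srev=\Sigma_T$ in Theorem \ref{thm:general}. So the closed two-phase Darcy system holds for all data satisfying \ref{A3} and for all times. In \eqref{eq:cellflow} one finds $\pi=0$, and $U=U(y_d)$ is the horizontal flow given by
\[
\partial_{y_d}\big(\eta(\Phi)\partial_{y_d}U\big)=G_0+\Phi G_1,\qquad U(0)=U(1)=0.
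\]
Thus $K[\Phi]$ is the permeability matrix of a stratified Poiseuille flow, with $\av{M(\Phi)}$ times the identity added to the block that links $q_1$ to $G_1$.

\end{document}
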